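\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\law}{\mathrm{law}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\mk}{\mathsf{e}}
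\DeclareMathOperator{\divop}{div}

\title{Mean-field limits for interacting particle systems\\
on dense and sparse adaptive dynamical networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider particle systems on adaptive networks in which every weight evolves nonlinearly under the influence of its two endpoints and of all the other edges. Ayi obtained their mean-field limit for independent data and bounded weights, when the weight dynamics ignores one endpoint. We remove these three restrictions. For arbitrary initial graphs with bounded row sums, from complete graphs to graphs of bounded degree, we derive a closed Vlasov-type equation on a universal space of identities. For bounded initial states, the required convergence of the data always holds along a subsequence, and it is also necessary if all homogeneous models are to converge. For independent data, we prove propagation of independence under a bound on the expected row sums only. The rate is sharp, and equals $(Np)^{-1/2}$ on directed Erd\H{o}s--R\'enyi graphs. Finally, we recover Ayi's theorem and show that her limit equation can fail when the weights depend on both endpoints.
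\end{abstract}

\section{Introduction}

On an adaptive dynamical network, agents influence one another through weighted edges, and the weights respond to the states of the agents. In opinion dynamics, for instance, the trust that one person places in another changes with the opinions of both, and with the state of the other relationships in the population. A general model of this kind, studied by Ayi \cite{Ayi}, is
\begin{equation}\label{eq:particles}
\left\{\begin{aligned}
\frac{d}{dt}X_i&=\frac1N\sum_{j=1}^N W_{ij}\,\phi(t,X_i,X_j),\\
\frac{d}{dt}W_{ij}&=\frac1{N^2}\sum_{k,l=1}^N\Lambda_{ij}(t,X_i,X_j,W_{ij},X_k,X_l,W_{kl}).
\end{aligned}\right.
\end{equation}
Here $X_i\in\R^d$ is the opinion of agent $i$, and $W_{ij}\in\R$ measures the influence of $j$ on $i$. If an agent has $n$ neighbours and receives a total influence of order one, its weights are of order $N/n$. A uniform bound on the weights therefore confines the analysis to dense graphs.

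Let $I=[0,1)$ and $I_i^N=[\frac{i-1}N,\frac iN)$, and set
\begin{equation}\label{eq:muN}
\mu_t^{N,\xi,\zeta}:=\delta_{(X_i(t),X_j(t),W_{ij}(t))}\qquad\text{for }(\xi,\zeta)\in I_i^N\times I_j^N.
\end{equation}
In \cite{Ayi}, $\Lambda_{ij}$ is the average over $I_i^N\times I_j^N$ of a family $\Lambda^{\xi,\zeta}(x,y,w,\tilde x,\tilde y,\tilde w)$ of uniformly Lipschitz functions, which are $O(1+|w|)$ and vanish when two arguments coincide. The main result, \cite[Theorem 7]{Ayi}, assumes that $\Lambda$ does not depend on $x$, that all initial states and weights are independent, and that the weights are uniformly bounded. It states that if $\E\mu_0^N$ converges to a compactly supported $\mu_0$, then $\E\mu_t^N$ converges to the solution of
\begin{equation}\label{eq:Ayi}
\partial_t\mu_t^{\xi,\zeta}+\divop_{x,y,w}\big(F\mu_t^{\xi,\zeta}\big)=0,\qquad
F=\begin{pmatrix}
\int_I\int\tilde w\,\phi(t,x,\tilde y)\,\mu_t^{\xi,\tilde\zeta}(d\theta)\,d\tilde\zeta\\[3pt]
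\int_I\int\tilde w\,\phi(t,y,\tilde y)\,\mu_t^{\zeta,\tilde\zeta}(d\theta)\,d\tilde\zeta\\[3pt]
\int_{I^2}\int\Lambda^{\xi,\zeta}(t,x,y,w,\theta)\,\mu_t^{\tilde\xi,\tilde\zeta}(d\theta)\,d\tilde\xi\,d\tilde\zeta
\end{pmatrix},
\end{equation}
where $\theta=(\tilde x,\tilde y,\tilde w)$. A second result, \cite[Theorem 8]{Ayi}, allows dependence on $x$ for deterministic data obtained by discretizing fixed bounded functions.

For static weights, much more general graphs can be treated. Jabin, Poyato and Soler \cite{JPS} obtain a limit along a subsequence when the initial states are independent and the matrix $(|W_{ij}|/N)$ has bounded row and column sums and vanishing entries. Random graphs with diverging mean degree are treated in \cite{OR}, and locally convergent sparse graphs in \cite{LRW}.

For adaptive weights, most results concern pairwise rules, in which $\Lambda$ does not depend on $\theta$. Affine rules are studied in \cite{GKX}, which includes some sparse graphs, and in \cite{Zhou}. Nonlinear rules appear in \cite{CD,Throm}. Three recent works are closest to ours. Cabrera-Nyst and Poyato \cite{CP} treat nonlinear pairwise rules depending on both endpoints, with additive noise, independent data and bounded weights. They obtain a limit along a subsequence by means of probability-graphons. Fournier and Zhou \cite{FZ} treat noisy pairwise rules for dense exchangeable data. When the force is linear in the weights and the initial weights are sub-Gaussian, their rate is $N^{-1/2}e^{C\sqrt{\log N}}$. Ryszewska \cite{Rys} reaches the sparse scaling of \cite{JPS} for one specific multiplicative rule. To our knowledge, no mean-field limit is available for a general nonlinear rule under that scaling, even for a pairwise rule.

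In this paper we prove such a limit for the full system \eqref{eq:particles}, under the weaker condition
\[
\sup_N\max_i\frac1N\sum_{j=1}^N|W_{ij}(0)|<\infty .
\]
We need neither independence, nor a bound on the column sums, nor smallness of $W_{ij}/N$. When the data are independent, it is enough that this condition hold in expectation, provided that no single edge carries a macroscopic influence.

There are three steps. First, we divide each weight by its initial size and attach the rescaled evolution rule to the edge as a mark. These marks range over a compact set, so very large weights can be followed in the limit. Second, we take as the identity of an agent its \emph{type}, which records its initial state and, recursively, the distribution of the marks and types that it sees. The trajectories are continuous functions of the types and of their distribution, and these functions do not depend on $N$. Third, for independent data, we expand the coupling error along walks in the graph and erase their loops. This separates the unbounded random weights from the errors that they multiply.

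\begin{rem}[Origin of the tools]
The space of types is a marked version of the space of iterated degree measures of Greb\'ik and Rocha \cite{GR}; a similar construction is due to Mertens and Zamir \cite{MZ}. Our necessity proof adapts the argument by which B\"oker et al.\ \cite{Boker} show that message-passing neural networks separate iterated degree measures. For static dense graphs, a related use of fractional isomorphism is made in \cite{Zhou24}. Large weights are compactified in the spirit of DiPerna and Majda \cite{DM}. The treatment of additive noise as part of the data goes back to Tanaka \cite{Tanaka}, and is used for networks in \cite{CD}. The coupling method is Sznitman's \cite{Sznitman}. That the randomness of an agent should be included in its identity was understood in \cite{Zhou,FZ}.
\end{rem}

\begin{rem}[Scope]
We do not treat noise on the edges, as \cite{FZ} does. The rule of \cite{Rys} involves a sum over a neighbourhood and is not of the form \eqref{eq:particles}. Our rate concerns the distance to an intermediate system. The passage from that system to the limit is qualitative, like our assumptions on the convergence of the data.
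\end{rem}

Section \ref{sec:model} gives the hypotheses, the limit equation and the results. Well-posedness is proved in Section \ref{sec:wp}, and stability and compactness in Section \ref{sec:stab}. Section \ref{sec:indep} contains the propagation of independence, and Section \ref{sec:mfl} the limit theorems. In Section \ref{sec:link} we return to equation \eqref{eq:Ayi}.

\section{Presentation of the model and main results}\label{sec:model}

\subsection{Setting}

We fix $T,L>0$ and $M\ge1$. The letter $C$ denotes constants that depend only on $T,L,M$. We write $\cC=C([0,T];\R^d)$ and $\cX=C([0,T];\R^{2d+1})$, and $\|\cdot\|$ is the uniform norm in time. All data may depend on $N$, although we usually omit this index.

We replace the first equation of \eqref{eq:particles} by the more general one
\begin{equation}\label{eq:input}
X_i(t)=Z_i(t)+\frac1N\sum_{j=1}^N\int_0^tW_{ij}(s)\,\phi(s,X_i(s),X_j(s))\,ds,\qquad Z_i\in\cC .
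\end{equation}
The constant input $Z_i\equiv X_i^0$ gives \eqref{eq:particles}, and adding a Brownian path to it gives additive noise. The initial weights are denoted by $W_{ij}^0$.

\begin{hyp}\label{hyp:phi}
The function $\phi:[0,T]\times\R^d\times\R^d\to\R^d$ is continuous, $|\phi|\le L$, and
\[
|\phi(t,x,y)-\phi(t,x',y')|\le L(|x-x'|+|y-y'|).
\]
\end{hyp}

\begin{hyp}\label{hyp:Lambda}
Each $\Lambda_{ij}$ is a deterministic element of the set $\cL$ of real functions on $[0,T]\times\R^d\times\R^d\times\R\times\R^{2d+1}$ such that
\begin{align*}
|\Lambda(t,x,y,w,\theta)|&\le L(1+|w|),\\
|\Lambda(t,x,y,w,\theta)-\Lambda(t,x,y,w',\theta)|&\le L|w-w'|,\\
|\Lambda(t,x,y,w,\theta)-\Lambda(t',x',y',w,\theta')|&\le L(1+|w|)\big(|t-t'|+|x-x'|+|y-y'|+|\theta-\theta'|\big).
\end{align*}
\end{hyp}

These two hypotheses are in force throughout. They give $1+|W_{ij}(t)|\le(1+|W_{ij}^0|)e^{Lt}$. The particle system is a locally Lipschitz differential equation for $(X_i-Z_i,W_{ij})$, so it has a unique solution on $[0,T]$.

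\begin{rem}
The coefficients of \cite{Ayi} satisfy both hypotheses. So does the rule $\alpha(x,y)w+\beta(x,y)$ with $\alpha,\beta$ bounded and Lipschitz, which need not be globally Lipschitz. No vanishing condition is imposed. Graphs without loops correspond to $\Lambda_{ii}=0$ and $W_{ii}^0=0$.
\end{rem}

The size of the initial graph is measured by
\[
c_{ij}:=\frac{1+|W_{ij}^0|}{N},\qquad D_i:=\sum_{j=1}^Nc_{ij}.
\]
For deterministic data we shall assume $\max_iD_i\le M$. For independent data we use the following condition.

\begin{hyp}\label{hyp:indep}
For each $N$, the variables $Z_i$ and $W_{ij}^0$, $1\le i,j\le N$, are independent, and $\max_i\E D_i\le M$.
\end{hyp}

In that case we define $\eps_N>0$ by
\begin{equation}\label{eq:eps}
\eps_N^2:=\max_i\sum_{j=1}^N\E\min(c_{ij},c_{ij}^2),\qquad\text{so that}\qquad \frac1N\le\eps_N^2\le M .
\end{equation}
If the weights have bounded second moments, then $\eps_N=O(N^{-1/2})$. If they are uniformly integrable, or satisfy the scaling of \cite{JPS}, then $\eps_N\to0$.

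The last hypothesis is used only to extract subsequences. For deterministic data, the laws in it are Dirac masses.

\begin{hyp}\label{hyp:tight}
Either the family $(\law(Z_i))_{N,i}$ is tight, or the family $(\frac1N\sum_i\law(Z_i))_N$ is tight and $\sup_N\max_j\sum_i\E c_{ij}<\infty$.
\end{hyp}

\subsection{Functional spaces}

Finite measures on a Polish space carry the topology of weak convergence against bounded continuous functions. We refer to \cite{Kal} for the standard facts about it. We write $\|h\|_\BL$ for the larger of the supremum of $|h|$ and the Lipschitz constant of $h$, and $d_\BL$ for the dual distance. As in \cite{Ayi}, we use
\[
d_1(\mu,\bar\mu):=\int_{I^2}d_\BL(\mu^{\xi,\zeta},\bar\mu^{\xi,\zeta})\,d\xi\,d\zeta .
\]

\paragraph{Edge marks.} By the Arzel\`a--Ascoli theorem, $\cL$ is compact and metrizable for locally uniform convergence. For $m\ge1$, it is invariant under the rescaling
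\[
\Lambda^{[m]}(t,x,y,v,\theta):=m^{-1}\Lambda(t,x,y,mv,\theta).
\]
The space of marks is the compact set $E:=[-1,1]\times\cL$. For $e=(v_0,\lambda)\in E$ we put $r(e):=1-|v_0|$. An edge with initial weight $w$ and rule $\Lambda$ receives the mark
\[
\mk(w,\Lambda):=\Big(\frac w{1+|w|},\ \Lambda^{[1+|w|]}\Big).
\]
The map $\mk$ is continuous, and $r(\mk(w,\Lambda))=(1+|w|)^{-1}$. Marks with $r=0$ thus stand for infinitely large weights. We set $e_{ij}:=\mk(W_{ij}^0,\Lambda_{ij})$.

For a measurable space $S$, let $\cK(S)$ be the set of nonnegative measures $\kappa$ on $S\times E$ with $\kappa(S\times E)\le M$ and $\int r\,d\kappa=1$. If $S$ is Polish, or compact and metrizable, then so is $\cK(S)$.

\begin{definition}[Network]
A \emph{network} is a triple $(\Omega,z,K)$, where $\Omega$ is a measurable space, $z:\Omega\to\cC$ is measurable, and $K$ is a kernel with $K(u)\in\cK(\Omega)$ for every $u\in\Omega$. It is \emph{continuous} if $\Omega$ is Polish and $z$ and $K$ are continuous. A \emph{population} is a probability measure $\pi$ on $\Omega$.
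\end{definition}

When $\max_iD_i\le M$, the data of the particle system define the \emph{finite network}
\begin{equation}\label{eq:finite}
\Omega=\{1,\dots,N\},\qquad z(i)=Z_i,\qquad K(i)=\sum_jc_{ij}\,\delta_{(j,e_{ij})},
\end{equation}
with the uniform population. Indeed, $c_{ij}\,r(e_{ij})=1/N$.

\begin{definition}[Types]
Let $U_0:=\cC$ and $U_{n+1}:=\cC\times\cK(U_n)$. Define continuous maps $\Pi_n:U_{n+1}\to U_n$ by $\Pi_0(\omega,\kappa)=\omega$ and $\Pi_{n+1}(\omega,\kappa)=(\omega,(\Pi_n\times\id)_\#\kappa)$. The \emph{space of types} is
\[
U:=\Big\{(u_n)_{n\ge0}\in\prod_{n\ge0}U_n:\ \Pi_n(u_{n+1})=u_n\text{ for all }n\Big\}.
\]
In a network, the \emph{type} of $u\in\Omega$ is $\tau(u):=(\tau_n(u))_{n\ge0}$, where
\[
\tau_0(u):=z(u),\qquad\tau_{n+1}(u):=\big(z(u),(\tau_n\times\id)_\#K(u)\big).
\]
\end{definition}

The set $U$ is closed in a countable product of Polish spaces, so it is Polish. By induction, $\tau_n$ is measurable and $\Pi_n\circ\tau_{n+1}=\tau_n$. Hence $\tau$ is a measurable map into $U$. Lemma \ref{lem:universal} will show that $U$ is itself a network.

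\subsection{Statement of the results}

Given a network and a population, the limit dynamics is the system
\begin{equation}\label{eq:char}
\left\{\begin{aligned}
X_t(u)&=z_t(u)+\int_0^t\!\!\int V_s(u,u',e)\,\phi(s,X_s(u),X_s(u'))\,K(u,du',de)\,ds,\\
V_t(u,u',e)&=v_0+\int_0^t\!\!\int\lambda\big(s,X_s(u),X_s(u'),V_s(u,u',e),\theta\big)\,\rho_s(d\theta)\,ds,
\end{aligned}\right.
\end{equation}
where $e=(v_0,\lambda)$, and $\rho_s$ is the marginal at time $s$ of
\begin{equation}\label{eq:rho}
\rho:=\Big(X(u),X(u'),\frac{V(u,u',e)}{r(e)}\Big)_\#\big[r(e)\,\pi(du)K(u,du',de)\big]\in\cP(\cX).
\end{equation}
A \emph{solution} is a pair of measurable maps $X:\Omega\to\cC$ and $V:\Omega^2\times E\to C([0,T])$, with $V$ bounded, that satisfies \eqref{eq:char} everywhere. The measure $\rho$ does not see the edges with $r=0$, so we also introduce
\[
\Gamma:=\big(X(u),X(u'),V(u,u',e),r(e)\big)_\#\big[\pi(du)K(u,du',de)\big].
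\]
The corresponding empirical measures are, with $V_{ij}:=W_{ij}/(1+|W_{ij}^0|)$,
\[
\rho^N:=\frac1{N^2}\sum_{i,j}\delta_{(X_i,X_j,W_{ij})},\qquad
\Gamma^N:=\frac1N\sum_{i,j}c_{ij}\,\delta_{(X_i,X_j,V_{ij},r(e_{ij}))}.
\]
Convergence of $\Gamma^N$ implies that of the weighted measures $N^{-2}\sum_{i,j}W_{ij}(t)\delta_{(X_i(t),X_j(t))}$.

\begin{rem}[Vlasov-type form]
Suppose that the inputs are constant in time. Let $\nu_t^u$ be the image of $K(u)$ under $(u',e)\mapsto(u',e,X_t(u),X_t(u'),V_t(u,u',e))$, a measure in the variables $(u',e,x,y,v)$. The chain rule gives, in the sense of distributions,
\[
\partial_t\nu_t^u+\divop_x\big(b_t(u,x)\nu_t^u\big)+\divop_y\big(b_t(u',y)\nu_t^u\big)
+\partial_v\Big(\nu_t^u\int\lambda(t,x,y,v,\theta)\rho_t(d\theta)\Big)=0 .
\]
Here $b_t(u,\cdot)=\int v\,\phi(t,\cdot,y)\,d\nu_t^u$, and $\rho_t$ is the image of $r(e)\pi(du)\nu_t^u$ under $(x,y,v/r(e))$. This is a closed Vlasov-type equation, and \eqref{eq:char} is its characteristic system. We always work with the characteristics.
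\end{rem}

Our results can be summarized as follows.

\begin{mainthm}
Let the data be deterministic with $\max_iD_i\le M$. If the empirical distribution of the types converges to $\pi\in\cP(U)$, then $\rho^N$ and $\Gamma^N$ converge to the measures given by the unique solution of \eqref{eq:char} on $U$ with population $\pi$. Under Hypothesis \ref{hyp:tight}, this always happens along a subsequence.
\end{mainthm}

The full statement is Theorem \ref{thm:main}, and Theorem \ref{thm:converse} is a converse.

\begin{mainthm}
Under Hypothesis \ref{hyp:indep}, the particle system is within $C\eps_N$ of a system whose agents are independent. If $\eps_N\to0$ and Hypothesis \ref{hyp:tight} holds, then a subsequence of $\rho^N$ converges in probability to a deterministic limit given by \eqref{eq:char}.
\end{mainthm}

The full statements are Theorems \ref{thm:error} and \ref{thm:indep}. The latter also gives convergence of the whole sequence in the distance $d_1$ when the laws of the data converge. Theorem \ref{thm:dense} specializes it to the setting of \cite{Ayi}.

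\section{Well-posedness of the limit equation}\label{sec:wp}

\subsection{Well-posedness of the characteristics}

\begin{prop}\label{prop:wp}
For every network and every population, \eqref{eq:char} has a unique solution. It satisfies $1+|V|\le R:=2e^{LT}$.
\end{prop}

\begin{proof}
Since $\rho_s$ is a probability measure, every solution satisfies
\begin{equation}\label{eq:apriori}
1+|V_t|\le2+L\int_0^t(1+|V_s|)\,ds,
\end{equation}
and Gronwall's lemma gives the bound. Define
\[
G(t,\lambda,x,y,v;\tilde r,\tilde x,\tilde y,\tilde v):=\tilde r\,\lambda(t,x,y,v,\tilde x,\tilde y,\tilde v/\tilde r)\qquad\text{for }0<\tilde r\le1,
\]
and $G:=0$ for $\tilde r=0$. On $\{|v|\le R\}$ we have $|G|\le L(1+R)\tilde r$, so $G$ is bounded and jointly continuous there. On the same set it is Lipschitz in $(x,y,v,\tilde x,\tilde y,\tilde v)$, uniformly in $(t,\lambda,\tilde r)$, because the prefactor $\tilde r$ cancels the factor $1/\tilde r$ in the last argument. By \eqref{eq:rho}, the inner integral in the second equation of \eqref{eq:char} equals
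\[
\iint G\big(s,\lambda,X_s(u),X_s(u'),V_s(u,u',e);\,r(\tilde e),X_s(\tilde u),X_s(\tilde u'),V_s(\tilde u,\tilde u',\tilde e)\big)\,K(\tilde u,d\tilde u',d\tilde e)\,\pi(d\tilde u).
\]

Write $X=z+Y$, and replace $V$ on the right-hand sides of \eqref{eq:char} by its truncation to $[-R,R]$. This defines a map $\Phi$ on the Banach space of bounded measurable pairs $(Y,V)$ with values in continuous paths. Both integrands are now bounded and Lipschitz, and $K$ has mass at most $M$. If $\|\cdot\|_t$ denotes the supremum over all arguments and all times up to $t$, we get
\[
\|\Phi(0)\|_T\le C,\qquad\|\Phi(a)-\Phi(b)\|_t\le C\int_0^t\|a-b\|_s\,ds .
\]
Hence $\Phi^n$ has Lipschitz constant at most $(CT)^n/n!$. So $\Phi$ has a unique fixed point, and $\Phi^n(0)$ converges to it at a speed that depends only on $T,L,M$. The fixed point satisfies \eqref{eq:apriori}, so the truncation is inactive and it solves \eqref{eq:char}. Conversely, every solution is a fixed point.
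\end{proof}

\begin{lemma}\label{lem:finite}
On the finite network \eqref{eq:finite}, we have $X(i)=X_i$, $V(i,j,e_{ij})=V_{ij}$, $\rho=\rho^N$ and $\Gamma=\Gamma^N$.
\end{lemma}

\begin{proof}
Put $m_{ij}=1+|W_{ij}^0|$ and $W'_{ij}=m_{ij}V(i,j,e_{ij})$. Then $c_{ij}V(i,j,e_{ij})=W'_{ij}/N$ and $\rho=N^{-2}\sum_{k,l}\delta_{(X(k),X(l),W'_{kl})}$. Multiplying the second equation of \eqref{eq:char} by $m_{ij}$ shows that $(X(i),W'_{ij})$ solves the particle system, whose solution is unique.
\end{proof}

\subsection{Reduction to the space of types}

A \emph{morphism} from $(\Omega,z,K)$ to $(\Omega',z',K')$ is a measurable map $\sigma:\Omega\to\Omega'$ such that $z'(\sigma(u))=z(u)$ and $K'(\sigma(u))=(\sigma\times\id)_\#K(u)$ for every $u$.

\begin{lemma}\label{lem:morphism}
Let $\sigma$ be a morphism. Let $(X,V)$ and $(X',V')$ be the solutions for the populations $\pi$ and $\sigma_\#\pi$. Then $X(u)=X'(\sigma(u))$ and $V(u,u',e)=V'(\sigma(u),\sigma(u'),e)$. The two solutions have the same $\rho$ and the same $\Gamma$.
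\end{lemma}

\begin{proof}
The image of $\pi(du)K(u,du',de)$ under $\sigma\times\sigma\times\id$ is $(\sigma_\#\pi)(du)K'(u,du',de)$. By a change of variables, the pull-back of $(X',V')$ therefore has the same $\rho$ and $\Gamma$ as $(X',V')$, and solves \eqref{eq:char} on $\Omega$. We conclude by uniqueness.
\end{proof}

\begin{lemma}\label{lem:universal}
The space $U$ carries a continuous network structure for which the type map $\tau$ of every network is a morphism.
\end{lemma}

\begin{proof}
For $u\in U$, set $z_U(u):=u_0$. We can write $u_{n+1}=(u_0,\kappa_n)$, where $\kappa_n\in\cK(U_n)$ and $(\Pi_n\times\id)_\#\kappa_{n+1}=\kappa_n$. By Kolmogorov's extension theorem, there is a unique measure $K_U(u)$ on $U\times E$ whose projection on $U_n\times E$ is $\kappa_n$ for every $n$. It belongs to $\cK(U)$.

On a countable product of Polish spaces, weak convergence is equivalent to weak convergence of the finite-dimensional marginals. Hence $K_U$ is continuous. Finally, for a point $u$ of any network, the measures $K_U(\tau(u))$ and $(\tau\times\id)_\#K(u)$ have the same projections $(\tau_n\times\id)_\#K(u)$, so they are equal.
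\end{proof}

For $\pi\in\cP(U)$, we denote by $(X^\pi,V^\pi)$ the solution on $U$, and by $\rho[\pi]$ and $\Gamma[\pi]$ the associated measures.

\section{Stability and compactness for the limit equation}\label{sec:stab}

We shall use the following fact. Let $A$ be a metric space, $S$ a Polish space, and $h$ a bounded continuous function on $A\times S$. Then
\begin{equation}\label{eq:fact}
a_n\to a\ \text{ and }\ \kappa_n\to\kappa\quad\Longrightarrow\quad\int h(a_n,s)\,\kappa_n(ds)\to\int h(a,s)\,\kappa(ds).
\end{equation}
Indeed, the $\kappa_n$ are tight with bounded mass, and $h(a_n,\cdot)\to h(a,\cdot)$ uniformly on compact sets.

\begin{prop}[Stability]\label{prop:stab}
On a continuous network, the paths $X(u)$ and $V(u,u',e)$ are jointly continuous functions of $(\pi,u,u',e)$. The measures $\Gamma$ and $\rho$ are continuous functions of $\pi$.
\end{prop}

\begin{proof}
Consider the iterates $\Phi^n(0)$ from the proof of Proposition \ref{prop:wp}. Suppose that $\Phi^n(0)$ is jointly continuous in $(t,\pi,u,u',e)$. The integrands defining $\Phi^{n+1}(0)$ are then bounded and jointly continuous. We apply \eqref{eq:fact} to $K(u)$ in the first equation, and to $K(\tilde u)$ and then $\pi$ in the second. This shows that $\Phi^{n+1}(0)$ is jointly continuous.

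The iterates converge uniformly in all variables, including $\pi$, so the solution is jointly continuous. Since $[0,T]$ is compact, it is also continuous as a path-valued map. Two more applications of \eqref{eq:fact} give the continuity of $\Gamma$. Finally, if $h$ is bounded and continuous on $\cX$, then $r\,h(X,X',V/r)$, extended by $0$ at $r=0$, is a bounded continuous function of $(X,X',V,r)$. Its integral against $\Gamma$ is $\int h\,d\rho$.
\end{proof}

For a network, let $Q(u,du'):=K(u,du'\times E)$. The measure $\pi Q^k$ on $\Omega$ is obtained by applying this kernel $k$ times to $\pi$. Its mass is at most $M^k$.

\begin{prop}[Compactness]\label{prop:compact}
Consider a family of networks with populations. Suppose that, for each $k\ge0$, the measures $z_\#(\pi Q^k)$ form a tight family on $\cC$. Then the measures $\tau_\#\pi$ form a relatively compact subset of $\cP(U)$.
\end{prop}

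\begin{proof}
We show by induction on $n$ that, for every $k$, the family $(\tau_n)_\#(\pi Q^k)$ is tight. The case $n=0$ is the assumption, which also takes care of the first component of $\tau_{n+1}$.

For the second component, fix $k$ and $\eta>0$. By the induction hypothesis, there are compact sets $A_l\subset U_n$, $l\ge1$, such that $\pi Q^{k+1}(\tau_n\notin A_l)\le\eta4^{-l}$ throughout the family. By Prokhorov's theorem, the set
\[
\mathcal A:=\{\kappa\in\cK(U_n):\ \kappa(A_l^c\times E)\le2^{-l}\text{ for all }l\ge1\}
\]
is relatively compact. Markov's inequality gives
\[
\pi Q^k\big(\{u:(\tau_n\times\id)_\#K(u)\notin\mathcal A\}\big)\le\sum_{l\ge1}2^l\,\pi Q^{k+1}(\tau_n\notin A_l)\le\eta .
\]
This completes the induction. Taking $k=0$, each coordinate of $\tau$ has a tight family of laws. As $U$ is closed in the product space, the family $\tau_\#\pi$ is tight on $U$.
\end{proof}

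\section{Propagation of independence}\label{sec:indep}

Hypothesis \ref{hyp:indep} is assumed in this section. The row sums $D_i$ are now random and may be unbounded.

\subsection{An intermediate particle system}

\begin{definition}\label{def:fq}
Let $(f^\xi)_{\xi\in I}$ be a measurable family in $\cP(\cC)$. Let $(q^{\xi,\zeta})_{\xi,\zeta\in I}$ be a measurable family of finite measures on $E$, with $\int r\,dq^{\xi,\zeta}=1$ and $\int_Iq^{\xi,\zeta}(E)\,d\zeta\le M$. The network $\cN(f,q)$ is given by
\[
\Omega=I\times\cC,\qquad z(\xi,\omega)=\omega,\qquad K\big((\xi,\omega),d\zeta\,d\omega',de\big)=d\zeta\,f^\zeta(d\omega')\,q^{\xi,\zeta}(de),
\]
with population $d\xi\,f^\xi(d\omega)$. From its solution we define
\[
\mu^{\xi,\zeta}[f,q]:=\Big(X(\xi,\omega),X(\zeta,\omega'),\frac{V((\xi,\omega),(\zeta,\omega'),e)}{r(e)}\Big)_\#\big[f^\xi(d\omega)f^\zeta(d\omega')\,r(e)q^{\xi,\zeta}(de)\big]\in\cP(\cX).
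\]
Its time marginals are denoted by $\mu_t^{\xi,\zeta}[f,q]$. Note that $\rho=\int_{I^2}\mu^{\xi,\zeta}[f,q]\,d\xi\,d\zeta$.
\end{definition}

We apply this to the laws of the data. For $(\xi,\zeta)\in I_i^N\times I_j^N$, set
\begin{equation}\label{eq:fNqN}
f^{N,\xi}:=\law(Z_i),\qquad q^{N,\xi,\zeta}:=\E\big[(1+|W_{ij}^0|)\,\delta_{e_{ij}}\big].
\end{equation}
Then $r\,q^{N,\xi,\zeta}$ is the law of $e_{ij}$. Let $(\bar X,\bar V)$ be the solution on $\cN(f^N,q^N)$, let $\bar\rho^N$ be its measure \eqref{eq:rho}, and let $\bar\mu^N:=\mu[f^N,q^N]$. The type of $(\xi,\omega)$ depends on $\xi$ only through the index $i$ of its cell. By Lemmas \ref{lem:morphism} and \ref{lem:universal}, so does the solution. We may therefore define
\[
\bar X_i:=\bar X(i,Z_i),\qquad\bar V_{ij}:=\bar V\big((i,Z_i),(j,Z_j),e_{ij}\big),\qquad\bar W_{ij}:=(1+|W_{ij}^0|)\bar V_{ij}.
\]
The paths $\bar X_1,\dots,\bar X_N$ are independent. For $i\ne j$, the law of $(\bar X_i,\bar X_j,\bar W_{ij})$ is the value $\bar\mu^{N,i,j}$ of $\bar\mu^N$ on $I_i^N\times I_j^N$. Writing $\lambda_{ij}$ for the second component of $e_{ij}$, we read from \eqref{eq:char} that
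\begin{equation}\label{eq:intermediate}
\frac d{dt}(\bar X_i-Z_i)=\sum_jb_{ij},\qquad\frac d{dt}\bar V_{ij}=\int\lambda_{ij}(t,\bar X_i,\bar X_j,\bar V_{ij},\theta)\,\bar\rho_t^N(d\theta),
\end{equation}
where $b_{ij}=\E[c_{ij}\bar V_{ij}\phi(t,\bar X_i,\bar X_j)\mid Z_i]$ for $j\ne i$, and $|b_{ij}|\le LR\,\E c_{ij}$ for all $j$.

\subsection{Control of the error}

\begin{theorem}\label{thm:error}
Under Hypotheses \ref{hyp:phi}, \ref{hyp:Lambda} and \ref{hyp:indep},
\begin{equation}\label{eq:error}
\max_i\ \E\Big[\|X_i-\bar X_i\|+\frac1N\sum_{j=1}^N\|W_{ij}-\bar W_{ij}\|\Big]\le C\eps_N .
\end{equation}
Moreover,
\begin{equation}\label{eq:error2}
\sup_{t\in[0,T]}d_1(\E\mu_t^N,\bar\mu_t^N)+\sup_{\|h\|_\BL\le1}\E\Big|\int_\cX h\,d(\rho^N-\bar\rho^N)\Big|\le C\eps_N .
\end{equation}
\end{theorem}

We first estimate the sampling errors. Set $\hat\rho:=N^{-2}\sum_{k,l}\delta_{(\bar X_k,\bar X_l,\bar W_{kl})}$ and
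\begin{align*}
\alpha_i&:=|D_i-\E D_i|+\int_0^T\Big|\sum_j\big(c_{ij}\bar V_{ij}\phi(s,\bar X_i,\bar X_j)-b_{ij}\big)\Big|\,ds,\\
\gamma_{ij}&:=\int_0^T\Big|\int\lambda_{ij}(s,\bar X_i,\bar X_j,\bar V_{ij},\theta)\,(\hat\rho_s-\bar\rho_s^N)(d\theta)\Big|\,ds,\\
\beta_i&:=\alpha_i+\sum_jc_{ij}\gamma_{ij}.
\end{align*}
For a set $P$ of pairs of indices, let $\cG_P$ be the $\sigma$-field generated by the $W_{kl}^0$ with $(k,l)\in P$.

\begin{lemma}\label{lem:sampling}
\begin{enumerate}
\item[(a)] Let $|P|\le N$, and let $\cG$ be generated by $\cG_P$, $Z_i$ and $Z_j$. If $h$ is a $\cG$-measurable random function on $\cX$ with $|h|\le1$, then
\[
\E\Big[\Big|\int h\,d(\hat\rho-\bar\rho^N)\Big|\ \Big|\ \cG\Big]\le16N^{-1/2}.
\]
\item[(b)] If $|P|\le N-1$ and $P$ contains no pair of the form $(i,l)$, then $\E[\beta_i\mid\cG_P]\le C\eps_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The integral is the average over $(k,l)$ of the terms $h(\bar X_k,\bar X_l,\bar W_{kl})-\int h\,d\bar\mu^{N,k,l}$, which are bounded by $2$. Discard the pairs with $k=l$, those in $P$, and those containing $i$ or $j$. There are at most $6N$ of them, so they contribute at most $12/N$.

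Given $\cG$, each remaining term is a centered function of $(Z_k,Z_l,W_{kl}^0)$. Two such terms are conditionally independent unless their pairs share an index, and each pair shares an index with at most $4N$ pairs. The conditional second moment of their total contribution is thus at most $4\cdot4N^3/N^4=16/N$.

(b) Let $(\eta_j,c_{ij})_j$ be independent pairs with $|\eta_j|\le c_{ij}$. Split $\eta_j$ according to whether $c_{ij}\le1$ or $c_{ij}>1$, and estimate the first part in $L^2$ and the second in $L^1$. This gives
\begin{equation}\label{eq:lln}
\E\Big|\sum_j(\eta_j-\E\eta_j)\Big|\le\eps_N+2\eps_N^2\le C\eps_N .
\end{equation}
The same splitting gives $\E c_{ii}\le C\eps_N$. We apply \eqref{eq:lln} first to $\eta_j=c_{ij}$. We then apply it, conditionally on $Z_i$, to $\eta_j=(LR)^{-1}c_{ij}\bar V_{ij}\phi(s,\bar X_i,\bar X_j)$ with $j\ne i$. The term $j=i$ in $\alpha_i$ is at most $LR(c_{ii}+\E c_{ii})$. Hence $\E\alpha_i\le C\eps_N$. Moreover, $\alpha_i$ depends only on the inputs and on row $i$ of $W^0$, so it is independent of $\cG_P$.

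Next, apply (a) to the set $P\cup\{(i,j)\}$ and, for each $s$, to the function $\lambda_{ij}(s,\bar X_i,\bar X_j,\bar V_{ij},\cdot)$, which is bounded by $LR$. Since $c_{ij}$ is measurable for the corresponding $\sigma$-field $\cG$ and independent of $\cG_P$, we obtain
\[
\E[c_{ij}\gamma_{ij}\mid\cG_P]\le CN^{-1/2}\,\E c_{ij}.
\]
We sum over $j$ and use $N^{-1/2}\le\eps_N$.
\end{proof}

The errors $\beta_j$ spread along the edges of the graph, and they are correlated with the weights of these edges. The next lemma handles this correlation. Define the random matrix
\[
A_{ij}:=c_{ij}\mathbf 1_{\{D_i\le2M\}},
\]
whose row sums are at most $2M$.

\begin{lemma}\label{lem:loop}
For all $s\ge0$ and all $i$, we have $\E(e^{sA}\beta)_i\le Ce^{3Ms}\eps_N$.
\end{lemma}

\begin{proof}
The quantity $(A^n\beta)_i$ is a sum over the walks of length $n$ starting at $i_0=i$. Cut such a walk at its last visit to $i_0$. If the walk continues, let $i_1$ be the next vertex, cut at the last visit to $i_1$, and so on. This decomposes the walk into a path of distinct vertices $i_0,\dots,i_m$, where $i_m$ is the endpoint of the walk, and one closed walk at each of these vertices.

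The lengths of the $m+1$ closed walks add up to $n-m$, so they can be chosen in $\binom nm$ ways. The closed walks of length $l$ at a vertex $k$ have total weight $(A^l)_{kk}\le(2M)^l$. Therefore
\[
(A^n\beta)_i\le\sum_{m=0}^n\binom nm(2M)^{n-m}S_m,\qquad
S_m:=\sum_{\substack{i_0=i,\,i_1,\dots,i_m\\\text{distinct}}}c_{i_0i_1}\cdots c_{i_{m-1}i_m}\,\beta_{i_m}.
\]
The set $P$ of edges of a path in $S_m$ has at most $N-1$ elements, and none of them lies in row $i_m$. By Lemma \ref{lem:sampling}(b) and the independence of the weights,
\[
\E S_m\le C\eps_N\sum_{i_1,\dots,i_m}\E c_{i_0i_1}\cdots\E c_{i_{m-1}i_m}\le C\eps_NM^m .
\]
Hence $\E(A^n\beta)_i\le C\eps_N(3M)^n$, and we sum the exponential series.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:error}]
Whatever the row sums, $V_{ij}$ satisfies $1+|V_{ij}|\le R$ and
\[
\frac d{dt}V_{ij}=\int\lambda_{ij}(t,X_i,X_j,V_{ij},\theta)\,\rho_t^N(d\theta).
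\]
Define
\[
x_i(t):=\sup_{s\le t}|X_i-\bar X_i|(s),\qquad y_{ij}(t):=\sup_{s\le t}|V_{ij}-\bar V_{ij}|(s),\qquad a_i:=x_i+\sum_jc_{ij}y_{ij},
\]
and write $\langle a\rangle:=N^{-1}\sum_ia_i$. The left-hand side of \eqref{eq:error} is $\max_i\E a_i(T)$. We have
\begin{equation}\label{eq:average}
\frac1{N^2}\sum_{k,l}\sup_{s\le t}\big(|X_k-\bar X_k|+|X_l-\bar X_l|+|W_{kl}-\bar W_{kl}|\big)(s)\le2\langle a\rangle(t).
\end{equation}
We subtract \eqref{eq:intermediate} from the particle system and use \eqref{eq:average} to compare $\rho^N$ with $\hat\rho$. This gives
\begin{align*}
x_i(t)&\le\alpha_i+C\int_0^t\sum_jc_{ij}(y_{ij}+x_i+x_j)\,ds,\\
y_{ij}(t)&\le\gamma_{ij}+C\int_0^t\big(y_{ij}+x_i+x_j+\langle a\rangle\big)\,ds .
\end{align*}
If $D_i\le2M$, it follows that
\begin{equation}\label{eq:vector}
a_i(t)\le C_1\beta_i+C_1\int_0^t\big(a_i+(Aa)_i+\langle a\rangle\big)\,ds
\end{equation}
for a constant $C_1=C_1(T,L,M)$. If $D_i>2M$, then $D_i\le2|D_i-\E D_i|\le2\beta_i$, and the a priori bounds give
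\[
a_i(t)\le TLR(D_i+M)+2RD_i\le C\beta_i .
\]
After enlarging $C_1$, inequality \eqref{eq:vector} therefore holds for every $i$.

The matrix $A$ is nonnegative, and $t\mapsto\int_0^t\langle a\rangle\,ds$ is nondecreasing. Iterating \eqref{eq:vector}, we get, componentwise,
\[
a(t)\le C_1e^{C_1t(\mathrm{Id}+A)}\Big(\beta+\mathbf 1\int_0^t\langle a\rangle\,ds\Big),
\]
where $\mathbf 1=(1,\dots,1)$. Let $B:=e^{C_1TA}\beta$. Since $A\mathbf 1\le2M\mathbf 1$, we obtain $a_i(t)\le CB_i+C\int_0^t\langle a\rangle\,ds$. Averaging over $i$ and applying Gronwall's lemma yields $\langle a\rangle(T)\le C\langle B\rangle$. Hence $a_i(T)\le C(B_i+\langle B\rangle)$, and Lemma \ref{lem:loop} proves \eqref{eq:error}.

On a cell $I_i^N\times I_j^N$ with $i\ne j$, the measures $\E\mu_t^N$ and $\bar\mu_t^N$ are the laws of $(X_i,X_j,W_{ij})(t)$ and $(\bar X_i,\bar X_j,\bar W_{ij})(t)$. The diagonal cells have total area $1/N$. By \eqref{eq:average}, the first term of \eqref{eq:error2} is thus at most $2\E\langle a\rangle(T)+2/N$. For the second term, we compare $\rho^N$ with $\hat\rho$ by \eqref{eq:average}, and $\hat\rho$ with $\bar\rho^N$ by Lemma \ref{lem:sampling}(a).
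\end{proof}

\begin{rem}[Sharpness]\label{rem:sharp}
Let the variables $pW_{ij}^0$ be Bernoulli with parameter $p\in[1/N,1/2]$. Then we can take $M=2$, and $\eps_N^2\le N^{-1}\E(1+W_{ij}^0)^2\le4/(Np)$. For $d=1$, $\phi\equiv1$ and $\Lambda_{ij}=0$, we have $X_i(T)-\bar X_i(T)=TS/(Np)$, where $S$ is a centered binomial variable of variance $\sigma^2\ge Np/2$. Since $\E S^4\le\sigma^2+3\sigma^4\le5\sigma^4$, H\"older's inequality gives $\E|S|\ge\sigma/\sqrt5$. The rate $(Np)^{-1/2}$ is therefore optimal over this whole range of $p$.
\end{rem}

\begin{rem}\label{rem:omit}
In \cite[Section 5]{Ayi}, the terms with $k=i$ or $l=i$ are deleted from the equation for $W_{ij}$. This preserves the a priori bounds and adds at most $2TLR/N$ to the estimate of $y_{ij}$. Theorem \ref{thm:error} and its consequences therefore hold for that variant too.
\end{rem}

\section{Mean-field limit}\label{sec:mfl}

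\subsection{Arbitrary initial data}

\begin{theorem}\label{thm:main}
Assume Hypotheses \ref{hyp:phi} and \ref{hyp:Lambda}. Let the data be deterministic, with $\max_iD_i\le M$ for all $N$. Let $\pi^N:=\frac1N\sum_i\delta_{\tau(i)}$ be the distribution of the types in the finite network.
\begin{enumerate}
\item[(a)] If $\pi^N\to\pi$ in $\cP(U)$, then $\Gamma^N\to\Gamma[\pi]$ and $\rho^N\to\rho[\pi]$. In particular,
\[
\lim_{N\to\infty}\ \sup_{t\in[0,T]}d_\BL(\rho_t^N,\rho_t[\pi])=0 .
\]
If in addition $\tau(i_N)\to u$ for some agents $i_N$, then $\|X_{i_N}-X^\pi(u)\|\to0$.
\item[(b)] Under Hypothesis \ref{hyp:tight}, the sequence $(\pi^N)$ is relatively compact in $\cP(U)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:finite}, \ref{lem:morphism} and \ref{lem:universal}, we have the exact identities
\[
X_i=X^{\pi^N}(\tau(i)),\qquad\rho^N=\rho[\pi^N],\qquad\Gamma^N=\Gamma[\pi^N].
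\]
Part (a) now follows from Proposition \ref{prop:stab} on $U$, because $d_\BL$ on $\cP(\cX)$ dominates $d_\BL$ between time marginals.

For (b), the measure to be considered in Proposition \ref{prop:compact} at step $k$ is
\begin{equation}\label{eq:mixture}
\sum_j\Big(\frac1N\sum_i\big((\E c)^k\big)_{ij}\Big)\law(Z_j),
\end{equation}
where $\E c$ is the matrix $(\E c_{ij})$. The expectations play no role here, but will be needed below. The coefficients in \eqref{eq:mixture} add up to at most $M^k$. If the column sums of $\E c$ are at most $M'$, each coefficient is at most $(M')^k/N$. Under either alternative of Hypothesis \ref{hyp:tight}, the measures \eqref{eq:mixture} are therefore tight.
\end{proof}

\begin{rem}
The identities in this proof hold for each realization. The theorem thus applies to random data with any dependence structure, provided that $\max_iD_i\le M$ almost surely. Convergence of $\pi^N$ in law, in probability or almost surely passes to $\rho^N$ and $\Gamma^N$.
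\end{rem}

\subsection{Independent initial data}

\begin{theorem}\label{thm:indep}
Assume Hypotheses \ref{hyp:phi}, \ref{hyp:Lambda} and \ref{hyp:indep}, and suppose that $\eps_N\to0$.
\begin{enumerate}
\item[(a)] Under Hypothesis \ref{hyp:tight}, there is a deterministic $\pi\in\cP(U)$ such that $\rho^N\to\rho[\pi]$ in probability along a subsequence.
\item[(b)] Suppose that $\E(1+|W_{ij}^0|)\le M$ for all $i,j,N$. Suppose also that the measure-valued functions \eqref{eq:fNqN} converge in Lebesgue measure, $f^N\to f$ on $I$ and $q^N\to q$ on $I^2$. Then
\[
\lim_{N\to\infty}\ \sup_{t\in[0,T]}d_1\big(\E\mu_t^N,\mu_t[f,q]\big)=0,
\]
and $\rho^N\to\int_{I^2}\mu^{\xi,\zeta}[f,q]\,d\xi\,d\zeta$ in probability.
\end{enumerate}
\end{theorem}

\begin{proof}
Weak convergence in $\cP(\cX)$ is determined by countably many bounded Lipschitz functions. By \eqref{eq:error2}, it is therefore enough to prove the corresponding statements for the deterministic measures $\bar\rho^N$ and $\bar\mu^N$. Let $\tau^N$ be the type map of $\cN(f^N,q^N)$, and set
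\[
\pi^{N,\xi}:=\tau^N(\xi,\cdot)_\#f^{N,\xi},\qquad\bar\pi^N:=\int_I\pi^{N,\xi}\,d\xi .
\]
Lemma \ref{lem:morphism} gives $\bar\rho^N=\rho[\bar\pi^N]$.

(a) For $\cN(f^N,q^N)$, the measures in Proposition \ref{prop:compact} are again given by \eqref{eq:mixture}. So $\bar\pi^N$ has a convergent subsequence, and we apply Proposition \ref{prop:stab}.

(b) After a modification on a null set, $q^{\xi,\zeta}(E)\le M$ and $\int r\,dq^{\xi,\zeta}=1$ everywhere. Thus $\cN(f,q)$ is defined. Let $\tau$, $\pi^\xi$ and $\bar\pi$ be the objects associated with it as above.

It suffices to show that every subsequence has a further subsequence along which the conclusion holds. We may therefore assume that $f^N$ and $q^N$ converge almost everywhere. Let $I_0$ be the set of $\xi$ such that $f^{N,\xi}\to f^\xi$, and $q^{N,\xi,\zeta}\to q^{\xi,\zeta}$ for almost every $\zeta$. It has full measure. We claim that, for every $n$,
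\begin{equation}\label{eq:claim}
\xi\in I_0\ \text{ and }\ \omega_N\to\omega\quad\Longrightarrow\quad\tau_n^N(\xi,\omega_N)\to\tau_n(\xi,\omega).
\end{equation}
We use the extended continuous mapping theorem \cite{Kal}: if $\kappa_N\to\kappa$, and if measurable maps $g_N,g$ satisfy $g_N(\omega_N)\to g(\omega)$ whenever $\omega_N\to\omega$, then $(g_N)_\#\kappa_N\to g_\#\kappa$.

The claim is clear for $n=0$. Assume it for $n$. The second component of $\tau_{n+1}^N(\xi,\omega_N)$ is
\[
\int_I\big(\tau_n^N(\zeta,\cdot)_\#f^{N,\zeta}\big)\otimes q^{N,\xi,\zeta}\,d\zeta .
\]
For almost every $\zeta$, the integrand converges to $(\tau_n(\zeta,\cdot)_\#f^\zeta)\otimes q^{\xi,\zeta}$, and its mass is at most $M$. Dominated convergence proves \eqref{eq:claim} for $n+1$.

By the same mapping theorem, $\pi^{N,\xi}\to\pi^\xi$ for $\xi\in I_0$, and hence $\bar\pi^N\to\bar\pi$. For a bounded continuous function $h$ on $\cX$, Lemma \ref{lem:morphism} gives
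\[
\int h\,d\bar\mu^{N,\xi,\zeta}=\int r(e)\,h\Big(X^{\bar\pi^N}(u),X^{\bar\pi^N}(u'),\frac{V^{\bar\pi^N}(u,u',e)}{r(e)}\Big)\,\pi^{N,\xi}(du)\,\pi^{N,\zeta}(du')\,q^{N,\xi,\zeta}(de).
\]
By Proposition \ref{prop:stab}, the integrand is a bounded continuous function of $(\bar\pi^N,u,u',e)$. So \eqref{eq:fact} yields $\bar\mu^{N,\xi,\zeta}\to\mu^{\xi,\zeta}[f,q]$ in $\cP(\cX)$ for almost every $(\xi,\zeta)$. By dominated convergence,
\[
\int_{I^2}d_\BL\big(\bar\mu^{N,\xi,\zeta},\mu^{\xi,\zeta}[f,q]\big)\,d\xi\,d\zeta\to0,
\]
which implies both assertions.
\end{proof}

\begin{rem}[Sparse random graphs]
Let $p_NW_{ij}^0$ be independent Bernoulli variables with parameters $p_N\mathsf w(i/N,j/N)$, where $\mathsf w:[0,1]^2\to[0,1]$ is continuous. Suppose that $p_N\to0$ and that $Np_N\to\infty$, however slowly. Let $\Lambda_{ij}=\Lambda$, where $\Lambda^{[m]}$ has a limit $\Lambda^{[\infty]}$ as $m\to\infty$. Take inputs that are i.i.d.\ with a fixed law and independent of the graph. Then $\eps_N^2\le4/(Np_N)$, and Theorem \ref{thm:indep}(b) applies with
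\[
q^{\xi,\zeta}=\delta_{(0,\Lambda)}+\mathsf w(\xi,\zeta)\,\delta_{(1,\Lambda^{[\infty]})}.
\]
The limit contains two kinds of edges. The initially absent edges start from $0$ and follow $\Lambda$. The initially present edges, once rescaled, start from $1$ and follow $\Lambda^{[\infty]}$. Both kinds act on the opinions at order one.
\end{rem}

\subsection{Necessity of the convergence of types}

Fix deterministic data with $\max_iD_i\le M$ and with initial opinions $X_i^0$ in a fixed closed ball $B\subset\R^d$. To describe these data without reference to a rule, we repeat the construction of $U$ with $B$ in place of $\cC$ and $[-1,1]$ in place of $E$. This gives compact spaces $U_n^\circ$ and $U^\circ$. The states $X_i^0$ and the measures $\sum_jc_{ij}\delta_{(j,W_{ij}^0/(1+|W_{ij}^0|))}$ define types $\tau^\circ(i)\in U^\circ$. Let $\pi^{\circ,N}$ be their empirical distribution.

A \emph{homogeneous model} consists of a dimension $d'\ge d$ and of functions $\phi$ and $\Lambda$ that satisfy Hypotheses \ref{hyp:phi} and \ref{hyp:Lambda} in dimension $d'$, for some $L$. We also require that $\Lambda^{[m]}$ have a limit $\Lambda^{[\infty]}$ as $m\to\infty$. The model is run with $\Lambda_{ij}=\Lambda$ for all $i,j$, and with $Z_i\equiv(X_i^0,0)\in\R^{d'}$.

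\begin{theorem}\label{thm:converse}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] The sequence $\pi^{\circ,N}$ converges in $\cP(U^\circ)$.
\item[(ii)] For every homogeneous model, $\rho^N$ and $\Gamma^N$ converge.
\item[(iii)] For every homogeneous model, $\frac1N\sum_i\delta_{X_i(T)}$ converges.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i) and fix a homogeneous model. The map $v_0\mapsto(v_0,\Lambda^{[1/(1-|v_0|)]})$ is continuous from $[-1,1]$ to $E$, and it sends $w/(1+|w|)$ to $\mk(w,\Lambda)$. The proof of Lemma \ref{lem:universal} gives a continuous kernel on $U^\circ$. We push its marks forward by this map, and take $(u_0,0)$ as the constant input of $u$. This makes $U^\circ$ a continuous network for which $\tau^\circ$ is a morphism. Lemmas \ref{lem:finite} and \ref{lem:morphism} and Proposition \ref{prop:stab} give (ii). Clearly (ii) implies (iii). We now assume (iii).

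\emph{Step 1: a separating family.} Let $\cF_0$ consist of the $d$ coordinates on $U_0^\circ=B$. Let $\cF_{n+1}$ consist of the following functions of $(x,\kappa)\in U_{n+1}^\circ$: the coordinates of $x$, and the integrals
\begin{equation}\label{eq:features}
\int\psi(v_0)\,h\big(F_1(u'),\dots,F_l(u')\big)\,\kappa(du',dv_0),
\end{equation}
where $\psi\in C^\infty([-1,1])$, $h$ is bounded and Lipschitz, and $F_1,\dots,F_l\in\cF_n$. All these functions are continuous.

Suppose that $\cF_n$ separates the points of $U_n^\circ$. By the Stone--Weierstrass theorem, the integrands in \eqref{eq:features} span a dense subspace of $C(U_n^\circ\times[-1,1])$. So $\cF_{n+1}$ separates the points of $U_{n+1}^\circ$. By induction, $\cF:=\bigcup_n\cF_n$ separates the points of $U^\circ$. By the same theorem, a probability measure on $U^\circ$ is determined by the joint laws of the finite subfamilies of $\cF$.

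Since $\cP(U^\circ)$ is compact, it remains to show that these joint laws converge under $\pi^{\circ,N}$. We do so by building a homogeneous model that computes a given finite subfamily.

\emph{Step 2: the model.} Enlarge the subfamily to a list $F_1,\dots,F_{d'}$ that starts with the $d$ coordinates, and in which every later function is obtained from earlier ones by \eqref{eq:features}. Write $F_k(i)$ for $F_k(\tau^\circ(i))$. For $k>d$ we then have
\begin{equation}\label{eq:recursion}
F_k(i)=\frac1N\sum_j\Psi_k(W_{ij}^0)\,h_k\big(F_1(j),\dots,F_{k-1}(j)\big),\qquad\Psi_k(w):=(1+|w|)\,\psi_k\Big(\frac w{1+|w|}\Big).
\end{equation}
The function $\Psi_k$ is Lipschitz, with constant at most $\|\psi_k\|_\infty+\|\psi_k'\|_\infty$.

Choose disjoint open intervals $J_{d+1},\dots,J_{d'}\subset(0,T)$, in increasing order. Choose nonzero functions $\chi_k\in C_c^\infty(J_k)$ with $\|\chi_k\|_\infty\mathrm{Lip}(\Psi_k)\le1/2$. The functions $\eta_k:=-\chi_k''/\int(\chi_k')^2$ satisfy $\int\eta_k=0$ and $\int\chi_k\eta_k=1$. Set
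\[
H_t(w):=w+\sum_{k>d}\chi_k(t)\Psi_k(w),\qquad\Lambda(t,w):=\sum_{k>d}\chi_k'(t)\,\Psi_k\big(H_t^{-1}(w)\big).
\]
The map $H_t$ has slopes in $[1/2,3/2]$. So $H_t^{-1}$ is well defined and $2$-Lipschitz, and $|H_t^{-1}(w)-H_s^{-1}(w)|$ is at most a constant times $(1+|w|)|t-s|$. Hence $\Lambda$ satisfies Hypothesis \ref{hyp:Lambda} for some $L$.

As $m\to\infty$, the functions $\Psi_k(m\,\cdot)/m$ converge locally uniformly. So do the maps $H_t(m\,\cdot)/m$ and, by the bound on the slopes, their inverses $H_t^{-1}(m\,\cdot)/m$. Thus $\Lambda^{[m]}$ converges pointwise, and therefore in $\cL$. We complete the model by defining the components of $\phi$ as
\[
\phi_k:=0\quad(k\le d),\qquad\phi_k(t,x,y):=\eta_k(t)\,h_k(y_1,\dots,y_{k-1})\quad(k>d).
\]

\emph{Step 3: its solution.} By construction, $W_{ij}(t)=H_t(W_{ij}^0)$. The first $d$ coordinates of the states never move, and the coordinate $k>d$ moves only during $J_k$. Suppose that, at the beginning of $J_k$, the first $k-1$ coordinates of each $X_j$ are $F_1(j),\dots,F_{k-1}(j)$. Since
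\[
\int_{J_k}\eta_k(t)W_{ij}(t)\,dt=\Psi_k(W_{ij}^0),
\]
formula \eqref{eq:recursion} shows that the $k$th coordinate of $X_i$ equals $F_k(i)$ at the end of $J_k$. By induction, $X_i(T)=(F_1(i),\dots,F_{d'}(i))$ for all $N$ and $i$. Statement (iii) thus gives the convergence required in Step 1.
\end{proof}

\section{Links with the Vlasov-type equation on dense graphs}\label{sec:link}

We finally return to the setting of \cite{Ayi}. The inputs are constant, $Z_i\equiv X_i^0$, and we identify constant paths with points of $\R^d$. We are given a measurable map $(\xi,\zeta)\mapsto\Lambda^{\xi,\zeta}\in\cL$. For $i\ne j$, $\Lambda_{ij}$ is its average over $I_i^N\times I_j^N$, which belongs to $\cL$.

\begin{theorem}\label{thm:dense}
Suppose that the variables $X_i^0$ and $W_{ij}^0$ are independent, that the family $(W_{ij}^0)_{N,i,j}$ is uniformly integrable, and that $d_1(\E\mu_0^N,\mu_0)\to0$. Then $\mu_0$ has the form $\mu_0^{\xi,\zeta}=f^\xi\otimes f^\zeta\otimes g^{\xi,\zeta}$, and
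\[
\lim_{N\to\infty}\ \sup_{t\in[0,T]}d_1(\E\mu_t^N,\mu_t)=0 .
\]
Here $\mu=\mu[f,q]$, where $q^{\xi,\zeta}$ is the image of $(1+|w|)g^{\xi,\zeta}(dw)$ under $\mk(\cdot,\Lambda^{\xi,\zeta})$.

Explicitly, write $u=(\xi,a)$ and $u'=(\zeta,b)$. Then $\mu_t^{\xi,\zeta}$ is the image of $\mu_0^{\xi,\zeta}(da,db,dw)$ under $(X_t(u),X_t(u'),W_t(u,u',w))$, where $X_0(u)=a$, $W_0(u,u',w)=w$ and
\begin{equation}\label{eq:dense}
\left\{\begin{aligned}
\partial_tX_t(u)&=\int_I\iint W_t(u,u',w)\,\phi(t,X_t(u),X_t(u'))\,g^{\xi,\zeta}(dw)\,f^\zeta(db)\,d\zeta,\\
\partial_tW_t(u,u',w)&=\int_{I^2}\int\Lambda^{\xi,\zeta}\big(t,X_t(u),X_t(u'),W_t(u,u',w),\theta\big)\,\mu_t^{\tilde\xi,\tilde\zeta}(d\theta)\,d\tilde\xi\,d\tilde\zeta .
\end{aligned}\right.
\end{equation}
If $\Lambda$ does not depend on $x$, or if the $f^\xi$ are Dirac masses, then $\mu$ solves \eqref{eq:Ayi} in the sense of distributions.
\end{theorem}

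\begin{proof}
Uniform integrability provides an $M$ with $\E(1+|W_{ij}^0|)\le M$. It also gives
\[
\eps_N^2\le\max_{i,j}\E\big[(1+|W_{ij}^0|)\min(1,c_{ij})\big]\to0 .
\]
The first marginal of $\E\mu_0^{N,\xi,\zeta}$ is $f^{N,\xi}$, which does not depend on $\zeta$. So the first marginal of $\mu_0^{\xi,\zeta}$ is almost everywhere equal to some $f^\xi$, and $f^N\to f$ in measure. Likewise, the third marginals $g^N$ converge in measure to some $g$. Outside the diagonal cells, $\E\mu_0^{N,\xi,\zeta}=f^{N,\xi}\otimes f^{N,\zeta}\otimes g^{N,\xi,\zeta}$. This gives the form of $\mu_0$.

Let $\Lambda^{N,\xi,\zeta}:=\Lambda_{ij}$ on $I_i^N\times I_j^N$. We apply the Lebesgue differentiation theorem at a countable dense set of arguments. By equicontinuity, $\Lambda^{N,\xi,\zeta}\to\Lambda^{\xi,\zeta}$ in $\cL$ almost everywhere. For $h\in C(E)$,
\[
\int h\,dq^{N,\xi,\zeta}=\int(1+|w|)\,h\big(\mk(w,\Lambda^{N,\xi,\zeta})\big)\,g^{N,\xi,\zeta}(dw).
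\]
Along any subsequence on which $g^N\to g$ almost everywhere, \eqref{eq:fact} and uniform integrability show that $q^N\to q$ almost everywhere. Hence $q^N\to q$ in measure, and Theorem \ref{thm:indep}(b) applies. Setting
\[
W_t(u,u',w):=(1+|w|)\,V_t\big(u,u',\mk(w,\Lambda^{\xi,\zeta})\big)
\]
turns \eqref{eq:char} into \eqref{eq:dense}.

Suppose that $\Lambda$ does not depend on $x$. By uniqueness for the second equation of \eqref{eq:dense}, $W_t((\xi,a),u',w)$ does not depend on $a$. The first equation can then be written
\[
\partial_tX_t(\xi,a)=\int_I\int\tilde w\,\phi(t,X_t(\xi,a),\tilde y)\,\mu_t^{\xi,\zeta}(d\theta)\,d\zeta .
\]
If $f^\xi$ is a Dirac mass, the same identity holds at its atom $a$, for any $\Lambda$. In both cases $\mu_t^{\xi,\zeta}$ is transported by the field $F$ of \eqref{eq:Ayi}, and the chain rule concludes the proof.
\end{proof}

Under the hypotheses of \cite{Ayi}, equation \eqref{eq:Ayi} has a unique solution for each compactly supported initial datum, and this solution is transported by its characteristics \cite[Section 3]{Ayi}. Theorem \ref{thm:dense} and Remark \ref{rem:omit} therefore contain \cite[Theorem 7]{Ayi}.

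We close by showing that the larger identities in \eqref{eq:dense} are needed: equation \eqref{eq:Ayi} itself can give the wrong limit. The difficulty of closing equations for pair distributions on adaptive networks is discussed in \cite{Burger,CP,Zhou}.

\begin{prop}\label{prop:counter}
There are coefficients and initial data that satisfy all the assumptions of \cite[Theorem 7]{Ayi}, except that $\Lambda$ depends on $x$, with the following property. For every small $t>0$, $\E\mu_t^N$ does not converge to the solution of \eqref{eq:Ayi}.
\end{prop}

\begin{proof}
Let $d=1$ and $\phi(t,x,y)=\min(1,2|x|)$. Let
\[
\Lambda(x,y,w,\tilde x,\tilde y,\tilde w)=\min\big(1,(x-\tfrac32)_+\big)\,\min(1,\Delta),
\]
where $\Delta$ is the smallest distance between two of the six arguments. Both functions are bounded and Lipschitz, $\phi$ vanishes at the origin, and $\Lambda$ vanishes when two arguments coincide. Take a graph without loops. Let the $X_i^0$ and the $W_{ij}^0$, $i\ne j$, be independent and uniform on $[1,2]$. Then $\mu_0^{\xi,\zeta}$ is uniform on $[1,2]^3$.

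Along the characteristics of \eqref{eq:Ayi}, the weights are bounded, and hence so are the velocities. For small $t$, the solution is therefore supported in $\{x\ge1/2\}$. On this set $\phi=1$, so the first component of $F$ does not depend on $(x,y,w)$. The $x$-marginal of each fiber is then a translate of the uniform law on $[1,2]$, and its variance is $1/12$.

By Theorem \ref{thm:dense}, the true limit is given by \eqref{eq:dense}, in which nothing depends on $\xi$ or $\zeta$. For small $t$ and $a\in[1,2]$, we have $\partial_tX_t(a)=\int_{[1,2]^2}W_t(a,b,w)\,db\,dw$. Since $\partial_tW_t$ is uniformly Lipschitz in $t$,
\[
X_t(a)=a+\frac32t+\frac{t^2}2H(a)+O(t^3),\qquad H(a):=\int_{[1,2]^5}\Lambda(a,b,w,\theta)\,db\,dw\,d\theta .
\]
The variance of the $x$-marginal is thus
\[
\frac1{12}+t^2\int_1^2\Big(a-\frac32\Big)H(a)\,da+O(t^3).
\]
We have $H=0$ on $[1,3/2]$ and $H>0$ on $(3/2,2]$. So this variance exceeds $1/12$ for all small $t>0$, and the two measures differ.
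\end{proof}

\end{document}
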